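# The sharp Schatten threshold for scattering near homogeneous Hartree states in three dimensions, and stability of the planar Fermi sea

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hartree equation for density matrices near a homogeneous state, at the critical regularity $s=d/2-1$, with interactions as singular as $\delta$. In dimension three we prove small data scattering for every Schatten exponent $\alpha<2$, and show that local existence fails for $\alpha\ge2$. The best previous exponent was $3/2$. For $d\ge4$ we reach Hilbert–Schmidt data. For $d=2$ we prove asymptotic stability of the zero temperature Fermi sea for attractive interactions below an explicit threshold.

## 1. Introduction

Let $d\ge2$, let $f\in L^1\cap L^\infty(\mathbb R^d)$ be real, and put $\gamma_f=f(-i\nabla)$. A perturbation $Q$ of this stationary state satisfies
$$i\partial_tQ=[-\Delta+w*\rho_Q,\ \gamma_f+Q],\qquad Q(0)=Q_0=Q_0^*,\tag{1}$$
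where $\rho_Q(x)=Q(x,x)$. Throughout,
$$s=\tfrac d2-1,\qquad D=\langle\nabla\rangle,\qquad U(t)=e^{it\Delta},\qquad \|Q\|_{\mathcal H^{s,\alpha}}=\|D^sQD^s\|_{\mathfrak S^\alpha}.$$

### 1.1. Known results

The following results concern small data and linearly stable backgrounds.

- Lewin and Sabin [LS] treated $d=2$, $w\in W^{1,1}$, regular $f$ and $Q_0\in\mathfrak S^{4/3}$, with scattering in $\mathfrak S^4$. They left open the Fermi sea $f=1_{\{|\xi|\le R\}}$, whose linear response is unbounded.
- Chen, Hong and Pavlović [CHP] considered $d\ge3$ and Hilbert–Schmidt data of regularity strictly above $s$, for a class of $w$ that excludes $\delta$. Collot and de Suzzoni [CS] treated $d=2,3$ and regular $f$ in a random field formulation.
- Hadama [H1] treated $d=3$, finite measures $w$, $\langle\xi\rangle^2f\in L^1\cap L^\infty$ and $Q_0\in\mathcal H^{1/2,3/2}$, with scattering in $\mathfrak S^3$. This includes the three-dimensional Fermi sea; see also [H2].
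- Borie, Hadama and Sabin [BHS] treated $d\ge3$, interactions with bounded Fourier transform, and $Q_0\in\mathcal H^{s,2d/(d+1)}$, with scattering in $\mathcal H^{s,2d/(d-1)}$. They assume $\langle\xi\rangle^{2(d-2)}f\in L^\infty$ and a decay condition on $\hat f$. They note that their method gives no substantial improvement on [LS] for $d=2$.

To my knowledge, [H1, BHS] are the best results at critical regularity for $d\ge3$. Their exponent $2d/(d+1)$ is optimal if one requires $\rho_Q\in L^2_tH^s_x$. We show that it is not the threshold for asymptotic stability.

### 1.2. Setting

We work on $t\ge0$; negative times are treated by time reversal. Write
$$V(t,x)=\int\hat V(t,k)e^{ik\cdot x}dk,\qquad \tilde V(\omega,k)=\int e^{i\omega t}\hat V(t,k)\,dt,$$
$$\|V\|_{r,h}=\big\||k|^r\langle k\rangle^{h-r}\hat V\big\|_{L^2_{t,k}}.$$
This norm decreases with $r$ and increases with $h$. We assume that $\widehat{w*\rho}=\mathsf w\hat\rho$, where $\mathsf w\in L^\infty$ and $\mathsf w(-k)=\overline{\mathsf w(k)}$. Every finite signed measure is allowed, and $w=c\delta$ corresponds to $\mathsf w=c$.

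Given $\alpha$, set
$$\sigma=\frac{d+1}2-\frac d\alpha,\qquad X=\{V:\ V=0\text{ for }t<0,\ \ \|V\|_X:=\|V\|_{\sigma,s}<\infty\}.$$
In Theorem 1 we have $0\le\sigma\le\min(s,\frac12)$, so $X\subset L^2_t\dot H^s_x\subset L^2_tL^d_x$.

For real $V\in L^2_tL^d_x$, the usual Strichartz estimates give a unitary propagator $U_V(t)$ for $-\Delta+V(t)$, and for small potentials
$$\sup_t\|U_V(t)-U_{V'}(t)\|\lesssim\|V-V'\|_{L^2_tL^d_x}.\tag{2}$$
Put $Q_V(t)=U_V(t)(\gamma_f+Q_0)U_V(t)^*-\gamma_f$.

Let $\Pi_n=1_{\{|\nabla|\le n\}}$. For bounded $Q$, the operator $\Pi_nQ\Pi_n$ has a bounded smooth kernel. We say that $Q(t)$ *has density* $\rho$ if $\rho_{\Pi_nQ\Pi_n}\to\rho$ as space-time distributions. A *solution* of (1) is a family $Q=Q_V$ that has a density $\rho$ with $V=w*\rho$.

The linear response is given by
$$\widehat{\mathcal KV}(t,k)=\int_0^tK(t-r,k)\hat V(r,k)\,dr,$$
$$K(t,k)=\frac{i}{(2\pi)^d}\int\big(f(\eta)-f(\eta+k)\big)e^{-it(|\eta+k|^2-|\eta|^2)}d\eta.$$
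Since $K$ is bounded, the Volterra equation $\rho+\mathcal K(w*\rho)=g$ has a unique solution $\rho=\mathcal Rg$ on each finite time interval. We use the stability hypothesis of [H1]:

**(L)** $\mathcal R$ is bounded on $L^2(\mathbb R_+\times\mathbb R^d)$.

Let $m(z,k)=\int_0^\infty e^{izt}K(t,k)dt$. By the Paley–Wiener theorem, (L) follows from the Penrose condition $\inf_{\operatorname{Im}z>0,\,k}|1+\mathsf w(k)m(z,k)|>0$.

Finally, let $H_{\omega,k}$ be the hyperplane $\{\eta:2k\cdot\eta+|k|^2=\omega\}$ with its surface measure. We sometimes use the following additional condition:

**(H)** $\displaystyle S(\omega,k):=\frac1{2|k|}\int_{H_{\omega,k}}\langle\eta\rangle^{2s}\langle\eta+k\rangle^{2s}|f(\eta+k)-f(\eta)|^2\lesssim|k|^{2\sigma}\langle k\rangle^{2s-2\sigma}.$

For Schwartz $f$ we have $S\lesssim|k|\langle k\rangle^{2s-2}$, so (H) holds whenever $\sigma\le\frac12$. It also holds for the Fermi sea when $d\ge3$ and $\sigma=0$. Indeed, the two balls then cut $H_{\omega,k}$ in concentric sections, and $a\mapsto(R^2-a^2)_+^{(d-1)/2}$ is Lipschitz.

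### 1.3. Results

**Theorem 1.** *Assume (L) and one of the following.*

- **(A)** $d=3$, $\ \frac32\le\alpha<2$, *and* $\langle\xi\rangle^\vartheta f\in L^\infty$ *for some* $\vartheta>3/\alpha$.
- **(B)** $d\ge4$, $\ \frac{2d}{d+1}\le\alpha\le2$, *and* $\langle\xi\rangle^\vartheta f\in L^\infty$ *for some* $\vartheta>d-3+d/\alpha$.
- **(C)** $d=2$, $\ \alpha=\frac43$, *and $f$ is radial and nonincreasing, or satisfies (H).*

*Let $\beta=2$ if $d=2$ or (H) holds. Otherwise let $1/\beta=1/\alpha-1/d$.*

*If $\|Q_0\|_{\mathcal H^{s,\alpha}}$ is small enough, then (1) has a global solution with*
$$\|\rho_Q\|_X+\sup_{t\ge0}\|Q(t)\|_{\mathcal H^{s,\beta}}\lesssim\|Q_0\|_{\mathcal H^{s,\alpha}}.$$
*On each interval $[0,T]$ it is the only solution with $1_{[0,T]}\rho_Q\in X$. It is continuous in $\mathcal H^{s,\beta}$, and $U(-t)Q(t)U(t)$ converges in $\mathcal H^{s,\beta}$ as $t\to\infty$.*

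**Theorem 2.** *Let $f\ge0$ and $\alpha\ge(d+1)/2$. There are $Q_0\ge0$, with bounded density and arbitrarily small $\mathcal H^{s,\alpha}$ norm, with the following property. For every $T>0$ and every real $V\in L^2([0,T];L^d)$, the family $Q_V$ has no density on $(0,T)\times\mathbb R^d$. In particular, (1) has no local solution in the above sense.*

**Corollary 3.** *Let $d=2$ and $f=1_{\{|\xi|\le R\}}$. Suppose that $-c\le\mathsf w\le0$ with $c<4\pi$, for example $w=-c\delta$. Then small data in $\mathfrak S^{4/3}$ give global solutions that scatter in $\mathfrak S^2$.*

The new points are as follows.

1. For $d=3$, the hypotheses of [H1] on $f$ and $w$ now give asymptotic stability for every $\alpha<2$, in place of $\alpha\le3/2$. Indeed $\vartheta=2$ is allowed whenever $\alpha>3/2$. By Theorem 2, **this range is optimal**.
2. For $d\ge4$, the exponent $2d/(d+1)$ of [BHS] is raised to $2$, under weaker assumptions on $f$.
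3. For $d=2$, all linearly stable bounded $\mathsf w$ are allowed for $\mathfrak S^{4/3}$ data. The question of [LS] on the Fermi sea is answered in the attractive range of Corollary 3.
4. For $d=2$, and under (H) in every dimension, scattering holds in the Hilbert–Schmidt class $\mathcal H^{s,2}$.

We do not determine the optimal $\alpha$ for $d\ne3$. We also do not treat situations where (L) fails, such as the planar Fermi sea with a repulsive $\delta$ interaction.

As in [LS], we solve a fixed point problem for the density. For $\sigma>0$ the density need not belong to $L^2_{t,x}$. When $d=3$, we compensate for this with a commutator estimate that needs no smoothness of $f$ (Section 5). When $d=2$, we use the fact that the self-consistent potential is small where the linear response is large (Section 4).

Apart from textbook facts, we use one external estimate. Write
$$\mathcal V(t)=U(-t)V(t)U(t),\qquad A(V)=\int\mathcal V(t)\,dt,$$
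and similarly $\mathcal W$ for a potential $W$. The dual Strichartz inequality of Frank, Lewin, Lieb and Seiringer [FLLS, Theorem 2] gives, for $d\ge2$,
$$\|A(V)\|_{\mathfrak S^{2d}}\lesssim\|V\|_{L^2_tL^d_x}.\tag{3}$$
We prove estimates first on the class $\mathcal C$ of potentials for which $\hat V$ is bounded and compactly supported in $(t,k)$.

## 2. Time-ordered products

We use the decomposition of Christ and Kiselev [CK]. Other Schatten class versions appear in [H1, BHS].

A *partition* is a finite partition of $\mathbb R$ into intervals. Let $B(t)$ be a strongly measurable family of operators on $L^2$ with $\int\|B(t)\|dt<\infty$. For partitions $\mathcal P,\mathcal P'$, form the operator matrix
$$B^{\mathcal P,\mathcal P'}=\Big(\int_{I\cap J}B(t)\,dt\Big)_{I\in\mathcal P,\,J\in\mathcal P'}:\ \ell^2(\mathcal P';L^2)\to\ell^2(\mathcal P;L^2).$$
For $2\le p<\infty$, call $B$ a *$p$-factor of size $b$ and gain $\delta\ge0$* if there is a probability density $\phi$ on $\mathbb R$ such that, for all partitions,
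$$\|B^{\mathcal P,\mathcal P'}\|_{\mathfrak S^p}\le b\,\phi(\mathcal P)^\delta\phi(\mathcal P')^\delta,\qquad\phi(\mathcal P):=\max_{I\in\mathcal P}\int_I\phi.$$

**Lemma 4.** *Let $B_i$, $1\le i\le L$, be $p_i$-factors of sizes $b_i$. Suppose that all but at most one have gain at least $\delta>0$. Let $\Sigma\subset\mathbb R^L$ be defined by imposing, for each $i<L$, either $t_i>t_{i+1}$ or $t_i<t_{i+1}$. If $1\le p\le\infty$ and $1/p\le\sum1/p_i$, then*
$$\Big\|\int_\Sigma B_1(t_1)\cdots B_L(t_L)\Big\|_{\mathfrak S^p}\le C_\delta^L\prod b_i.$$
*If one $B_i$ is replaced by $\Pi_nB_i\Pi_n$, the same bound holds, and the integral converges in $\mathfrak S^p$ as $n\to\infty$.*

*Proof.* Let $F$ be the distribution function of a strictly positive probability density. Let $\mathcal P_\ell$ be the preimage under $F$ of the dyadic partition of $(0,1)$ with mesh $2^{-\ell}$. Put $E^\ell_{IJ}=1$ if $I$ and $J$ are the right and left children of one interval of $\mathcal P_{\ell-1}$, and $E^\ell_{IJ}=0$ otherwise. Then $\|E^\ell\|=1$, and almost everywhere
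$$1_{t>t'}=\sum_{\ell\ge1}\chi_\ell(t,t'),\qquad\chi_\ell(t,t')=\sum_{I,J\in\mathcal P_\ell}E^\ell_{IJ}1_I(t)1_J(t').\tag{4}$$

Apply (4) or its transpose to the $i$-th constraint, taking $F'=(\phi_i+\phi_{i+1}+\phi_*)/3$ with $\phi_*$ a Gaussian. The resulting partitions $\mathcal P_{i,\ell}$ satisfy $\phi_i(\mathcal P_{i,\ell}),\phi_{i+1}(\mathcal P_{i,\ell})\le3\cdot2^{-\ell}$. The integral becomes the sum over $\ell_1,\dots,\ell_{L-1}$ of
$$B_1^{\{\mathbb R\},\mathcal P_{1,\ell_1}}E_1\,B_2^{\mathcal P_{1,\ell_1},\mathcal P_{2,\ell_2}}E_2\cdots B_L^{\mathcal P_{L-1,\ell_{L-1}},\{\mathbb R\}},\qquad\|E_i\|=1.$$
Every constraint involves a factor with gain. By Hölder's inequality, this term has norm at most $\prod b_i\prod(3\cdot2^{-\ell_i})^\delta$, which is summable.

The last assertion follows by dominated convergence, since $\Pi_nT\Pi_n\to T$ in $\mathfrak S^{p_i}$ for every $T\in\mathfrak S^{p_i}$. ∎

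## 3. Estimates for one potential

In momentum variables,
$$\mathcal V(t)(\xi,\eta)=e^{it(|\xi|^2-|\eta|^2)}\hat V(t,\xi-\eta).\tag{5}$$
Hence $A(V)(\xi,\eta)=\tilde V(|\xi|^2-|\eta|^2,\xi-\eta)$. As in [CHP], a change of variables gives, for $G\ge0$,
$$\iint G\,|A(V)(\xi,\eta)|^2d\xi\,d\eta=\iint\frac{|\tilde V(\omega,k)|^2}{2|k|}\Big(\int_{H_{\omega,k}}G(\eta+k,\eta)\Big)d\omega\,dk.\tag{6}$$

For $0\le\kappa\le s+\frac12$, put
$$p(\kappa)=\frac{2d}{2\kappa+1}\in[2,2d].$$

**Lemma 5.** *Suppose that either $a+b>\kappa$ or $a+b=\kappa=0$. Suppose also that*
$$h\ge s-a-b,\qquad h+\min(a,b)>-\tfrac12.$$
*Then, for $V\in\mathcal C$, the family $D^{-a}\mathcal VD^{-b}$ is a $p(\kappa)$-factor of size $C\|V\|_{s-\kappa,h}$. If $p(\kappa)>2$, it has a positive gain independent of $V$.*

*Proof.* Since $a+b\ge0$, the operator norm is integrable in time by (5) and Peetre's inequality. Fix $\mathcal P,\mathcal P'$. Write $\mathbf A=\mathcal V^{\mathcal P,\mathcal P'}$ and
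$$[V]_{r,h}=\|V\|_{r,h}^{1-2\delta}\ \max_{I\in\mathcal P}\|1_IV\|_{r,h}^\delta\ \max_{J\in\mathcal P'}\|1_JV\|_{r,h}^\delta.$$
This quantity increases when $\delta$ decreases. It suffices to bound $\|D^{-a}\mathbf AD^{-b}\|_{\mathfrak S^{p(\kappa)}}$ by $C[V]_{s-\kappa,h}$, with $\delta>0$ if $p(\kappa)>2$ and $\delta=0$ otherwise. One then takes $\phi(t)$ proportional to the squared spatial norm of $V(t)$.

*Step 1.* We claim that
$$\|\mathbf A\Pi_N\|_{\mathfrak S^{p(\kappa)}}\lesssim N^\kappa[V]_{s-\kappa,s-\kappa}.\tag{7}$$
For $\kappa=s+\frac12$ and $\delta=0$, apply (6) to each matrix entry. A hyperplane section of a ball of radius $N$ has measure $O(N^{d-1})$, so Plancherel's theorem in time gives (7).

For $\kappa=0$, define
$$R_{\mathcal P'}:\ell^2(\mathcal P';L^2_x)\to L^2_{t,x},\qquad(u_J)\mapsto\sum_J1_J(t)|V|^{1/2}U(t)u_J.$$
Then $\mathbf A=R_{\mathcal P}^*(\operatorname{sgn}V)R_{\mathcal P'}$. The matrix $R_{\mathcal P'}^*R_{\mathcal P'}$ is diagonal, with entries $A(1_J|V|)$. By (3) and the Sobolev inequality,
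$$\|R_{\mathcal P'}\|_{\mathfrak S^{4d}}^{4d}\lesssim\sum_J\|1_JV\|_{s,s}^{2d}\le\|V\|_{s,s}^2\max_J\|1_JV\|_{s,s}^{2d-2}.$$
This gives (7) with $\delta=(d-1)/(2d)$.

For $\kappa=\theta(s+\frac12)$ with $0<\theta<1$, apply complex interpolation of Schatten classes to the family $V_z=|\nabla|^{(z-\theta)(s+1/2)}V$. This gives (7) with $\delta=(1-\theta)(d-1)/(2d)$.

*Step 2.* For $N=1,2,4,\dots$ let $P_N=1_{\{N\le D<2N\}}$. We may replace $D$ by $\sum NP_N$, since the ratio is a bounded invertible multiplier. Decompose the operator into bands
$$\mathbf A_j=\sum_{N'=2^jN}(N')^{-a}N^{-b}P_{N'}\mathbf AP_N,\qquad j\in\mathbb Z.$$
The $\mathfrak S^q$ norm of a band is the $\ell^q$ norm of the $\mathfrak S^q$ norms of its blocks.

We use the following consequence of the definition of $[\,\cdot\,]$. If $\sum_N\|1_IV_N\|_{r',h'}^2\lesssim\|1_IV\|_{r,h}^2$ for all intervals $I$, and $q(1-2\delta)\ge2$, then
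$$\big\|([V_N]_{r',h'})_N\big\|_{\ell^q}\lesssim[V]_{r,h}.\tag{8}$$

Let $|j|\le1$. If $a+b>\kappa$, the $N$-th block involves only frequencies $|k|\le6N$ of $V$. Use (7), and then (8) with $V_N=N^{\kappa-a-b}\Pi_{6N}V$. The hypothesis of (8) holds because
$$\sum_{N\ge\max(1,|k|/6)}N^{2(\kappa-a-b)}\lesssim\langle k\rangle^{2(\kappa-a-b)}\le\langle k\rangle^{2(h-s+\kappa)}.$$
If $a+b=\kappa=0$, put $Z_\theta=\sum_le^{2\pi il\theta}P_{2^l}$. Then $\mathbf A_j=2^{-ja}\int_0^1e^{-2\pi ij\theta}Z_\theta\mathbf AZ_\theta^*\,d\theta$, and the bound on $\|\mathbf A\|_{\mathfrak S^{2d}}$ from Step 1 applies.

Let $j\ge2$. The blocks involve only $V_{N'}=1_{\{N'/2\le|\nabla|\le3N'\}}V$. Since $a+h>-\frac12$, we can choose $\kappa'\in[\kappa,s+\frac12]$ with
$$e:=a+h+\kappa'-s>0,$$
and with $p(\kappa')>2$ if $p(\kappa)>2$. The assumption $h\ge s-a-b$ gives $\kappa'-b\le e$. By (7), a block has $\mathfrak S^{p(\kappa')}$ norm at most
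$$C(N')^{-e}N^{\kappa'-b}[V_{N'}]_{s-\kappa,h}\le C2^{-je}[V_{N'}]_{s-\kappa,h}.$$
Apply (8), use $p(\kappa')\le p(\kappa)$, and sum over $j$. The case $j\le-2$ follows by taking adjoints. ∎

We record the instances needed under the hypotheses of Theorem 1. Note that $p(s+\sigma)=\alpha'$ and $1/p(s-\sigma)=1/\alpha-1/d$. Also $\sigma<s$ when $d\ge3$.

**(F1)** If $a+b=2s$ and $|a-s|<\frac12$, then $D^{-a}\mathcal WD^{-b}$ is an $\alpha'$-factor of size $C\|W\|_{-\sigma,-s}$. It has positive gain if $\alpha<2$.

**(F2)** $D^{s}\mathcal VD^{-s}$ and $D^{-s}\mathcal VD^{s}$ are $2d$-factors of size $C\|V\|_X$ with positive gain.

**(F3)** Let $0\le\kappa\le s$, $\ 0\le c<s+\frac12$ and $c'>c+\kappa$. Then $D^c\mathcal VD^{-c'}$ and $D^{-c'}\mathcal VD^c$ are $p(\kappa)$-factors of size $C\|V\|_{s-\kappa,s}$ with positive gain. This size is $O(\|V\|_X)$ if $\kappa\le s-\sigma$, or if $\hat V$ vanishes for $|k|<1$.

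## 4. The space of potentials

**Proposition 6.** *Under the hypotheses of Theorem 1, there is a Hilbert space $Y$, continuously embedded in $X$, with the following properties.*

1. *Real potentials in $\mathcal C\cap Y$ are dense among the real elements of $Y$.*
2. *The cutoffs $V\mapsto1_{[0,t]}V$ are uniformly bounded on $Y$ and strongly continuous in $t\in[0,\infty]$.*
3. $\|w*\mathcal Rg\|_Y\lesssim\|g\|_X$.
4. *For $V\in\mathcal C\cap Y$, the family $D^s[\mathcal V,\gamma_f]D^s$ is a $\beta$-factor of size $C\|V\|_Y$, possibly with zero gain.*

*Proof.* The operator $\mathcal R$ acts separately on each spatial frequency, so (L) makes it bounded on $X$.

If $d\ge3$ or (H) holds, take $Y=X$. Properties 1–3 are then clear. Under (H), property 4 follows by applying (6) to each matrix entry. Otherwise it follows from (F3) with $\kappa=s-\sigma$, $c=s$ and $c'=\vartheta-s$, because $D^\vartheta\gamma_f$ is bounded and
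$$\vartheta>d-3+d/\alpha=3s+\tfrac12-\sigma.\tag{9}$$

It remains to treat $d=2$ with $f$ radial and nonincreasing. Write $f=\int1_{\{|\xi|\le R\}}d\nu(R)$ almost everywhere, where $\nu\ge0$ has mass $\|f\|_\infty$ and $\int R^2d\nu<\infty$. This decomposition and the classical Lindhard formula below are also used in [LS].

*Step 1: the linear response.* For $\operatorname{Im}\zeta>0$, let $\psi_R(\zeta)=(1-R^2/\zeta^2)^{-1/2}$, with the principal branch. Thus $\operatorname{Re}\psi_R>0$. Put
$$\zeta_\pm=\frac z{2|k|}\pm\frac{|k|}2,\qquad\Phi_R(z,k)=\frac1{|k|}\int_{\zeta_-}^{\zeta_+}\psi_R(\zeta)\,d\zeta.$$
We have
$$m(z,k)=\frac1{(2\pi)^2}\int\frac{f(\eta)-f(\eta+k)}{2k\cdot\eta+|k|^2-z}\,d\eta,\qquad\int_{|\eta|\le R}\frac{d\eta}{\zeta-\eta_1}=2\pi\big(\zeta-\sqrt{\zeta^2-R^2}\big),$$
where the square root is asymptotic to $\zeta$ and has derivative $\psi_R$. Therefore
$$m=\frac1{4\pi}\int(1-\Phi_R)\,d\nu(R).\tag{10}$$

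For real $\omega$ let $u=\omega/(2|k|)$, and define
$$M_R(\omega,k)=1+\sum_\pm\Big(\frac R{|u\mp R|+|k|}\Big)^{1/2},\qquad M=1+\int M_R\,d\nu(R).$$
Then $1\le M\lesssim1+|k|^{-1/2}$. Averaging the bound $|\psi_R(\zeta)|\lesssim1+\sum_\pm(R/|\zeta\mp R|)^{1/2}$ gives $|\Phi_R(z,k)|\lesssim M_R(\operatorname{Re}z,k)$. In particular, (10) extends to real $z=\omega$ by dominated convergence.

Conversely, $M_R\lesssim1+|\Phi_R|$ on the real axis. This is trivial unless $\big||u|-R\big|+|k|\le R/2$. In that case $\psi_R$ stays in one closed quadrant on $[\zeta_-,\zeta_+]$ and satisfies $|\psi_R|\gtrsim M_R$ there, which proves the claim.

On the real axis we also have $\zeta_+^2-\zeta_-^2=\omega$ and
$$\operatorname{Im}\Phi_R=|k|^{-1}\big((R^2-\zeta_+^2)_+^{1/2}-(R^2-\zeta_-^2)_+^{1/2}\big).$$
Thus, for fixed $(\omega,k)$, all the $\Phi_R$ lie in one closed quadrant. Hence $\int|\Phi_R|d\nu\le\sqrt2\,|\int\Phi_Rd\nu|$.

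The discs $|\eta|\le R$ and $|\eta+k|\le R$ cut $H_{\omega,k}$ in concentric segments of half-lengths $(R^2-\zeta_\mp^2)_+^{1/2}$. So $|\operatorname{Im}\Phi_R|$ is exactly the function $S$ for the disc, and $S\le\|f\|_\infty\int|\operatorname{Im}\Phi_R|d\nu$ for $f$. Altogether,
$$S\lesssim M\lesssim1+|m|.\tag{11}$$

Let $Y$ consist of the $V\in X$ with
$$\|V\|_Y^2:=\iint M|\tilde V|^2\,d\omega\,dk<\infty.$$
Property 1 follows by first truncating to $1/j\le|k|\le j$, where this norm is equivalent to the $L^2$ norm.

For property 3, let $\rho=\mathcal Rg$ and $V=w*\rho$. Then $\mathcal KV=g-\rho\in L^2$. Taking Laplace transforms and boundary values gives $m\tilde V=\tilde g-\tilde\rho$. By (11) and (L),
$$\|V\|_Y\lesssim\|\tilde V\|_{L^2}+\|m\tilde V\|_{L^2}\lesssim\|g\|_{L^2}.$$

*Step 2: time cutoffs.* We claim that, for every partition $\mathcal P$,
$$\sum_{I\in\mathcal P}\|1_IV\|_Y^2\lesssim\|V\|_Y^2.\tag{12}$$
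This is a weighted inequality of the type introduced by Rubio de Francia [R]; we prove it directly.

For fixed $k$, the weight $M$ is a positive superposition of constants and of weights $(|\omega-\omega_0|+\epsilon)^{-1/2}$. It suffices to treat one such weight, uniformly in $\omega_0$ and $\epsilon$. By modulation we may take $\omega_0=0$. The dual norm is uniformly equivalent to
$$\|g\|_*^2=\iint\frac{|g(t)-g(t')|^2}{|t-t'|^{3/2}}\,dt\,dt'+\epsilon^{1/2}\|g\|_{L^2}^2.$$
By duality we need $\|\sum1_Ig_I\|_*^2\lesssim\sum\|g_I\|_*^2$. The $L^2$ term, and the pairs $(t,t')$ in the same interval, satisfy this bound trivially. The other pairs contribute at most
$$C\sum_I\int_I|g_I(t)|^2\operatorname{dist}(t,\partial I)^{-1/2}dt\lesssim\sum_I\|g_I\|_{\dot H^{1/4}}^2,$$
by Hardy's inequality. This proves (12).

Property 2 follows from (12) and density, since for $V\in\mathcal C$ the continuity follows from $M\lesssim1+|k|^{-1/2}$. Finally, (6), (11) and (12) give
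$$\sum_{I,J}\|[A(1_{I\cap J}V),\gamma_f]\|_{\mathfrak S^2}^2\lesssim\sum_{I,J}\|1_{I\cap J}V\|_Y^2\lesssim\|V\|_Y^2,$$
which is property 4. ∎

## 5. The quadratic response at low frequency in dimension three

In this section we assume (A). Cancellation in the quadratic response was used in [LS, CS, H2], together with decay of $\hat f$. Here we obtain it from the potentials alone.

**Lemma 7.** *Let $V_0,V_1\in\mathcal C$ have spatial frequencies in $|k|\le\lambda$ and $|k|\le\mu$ respectively. Then $\Gamma=[A(V_0),A(V_1)]$ satisfies*
$$\iint|\xi-\eta|\,|\Gamma(\xi,\eta)|^2d\xi\,d\eta\lesssim\lambda^2\mu\,\|V_0\|_{L^2_{t,x}}^2\|V_1\|_{L^2_{t,x}}^2.$$

*Proof.* By (5), with $k_1=k-k_0$, the kernel $\Gamma(v+\frac k2,v-\frac k2)$ equals
$$2i\iiint e^{2iv\cdot(uk_0+tk)}\sin(u\,k_0\cdot k_1)\,\hat V_0(t+u,k_0)\hat V_1(t,k_1)\,dk_0\,dt\,du.$$
Substitute $y=uk_0+tk$. The kernel becomes $\int e^{2iv\cdot y}c(k,y)\,dy$, where
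$$c(k,y)=2i\iint|u|^{-3}\sin(u\,k_0\cdot k_1)\,\hat V_0(t+u,k_0)\hat V_1(t,k_1)\,dt\,du,\qquad k_0=\frac{y-tk}u.$$
On the support of the integrand, $|y-tk|\le\lambda|u|$. For fixed $u$ this confines $t$ to an interval of length at most $2\lambda|u|/|k|$. Hence
$$\iint_{\rm support}|u|^{-3}\sin^2(u\,k_0\cdot k_1)\,dt\,du\le\frac{2\lambda}{|k|}\int_{\mathbb R}\frac{\min(1,\lambda\mu|u|)^2}{u^2}\,du=\frac{8\lambda^2\mu}{|k|}.$$
By the Cauchy–Schwarz inequality,
$$|k|\,|c(k,y)|^2\lesssim\lambda^2\mu\iint|u|^{-3}|\hat V_0(t+u,k_0)|^2|\hat V_1(t,k_1)|^2\,dt\,du.$$
Integrate in $(k,y)$, undo the substitution, and apply Plancherel's theorem in $v$. ∎

For a product $B=\mathcal V_a(t_a)\mathcal V_b(t_b)\mathcal V_c(t_c)$ of potentials in $\mathcal C$, set
$$\tau(B)=\int f(\xi)B(\xi,\xi)\,d\xi,$$
and extend $\tau$ linearly. Written out with (5), this is an absolutely convergent integral. It equals $\operatorname{Tr}(\gamma_{f_1}B\gamma_{f_2})$, where $f_2=|f|^{1/2}$ and $f_1=(\operatorname{sgn}f)f_2$, because $\gamma_{f_1}\mathcal V_a$ and $\mathcal V_c\gamma_{f_2}$ are Hilbert–Schmidt. For a bounded function $\chi(t_0,t_1,t_2)$, define
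$$T_\chi(V_0,V_1,V_2)=\iiint\chi\ \tau\big([[\mathcal V_0(t_0),\mathcal V_1(t_1)],\mathcal V_2(t_2)]\big)\,dt_0\,dt_1\,dt_2.$$
Write $T_>$ for the case $\chi=1_{t_0>t_1>t_2}$.

**Proposition 8.** *If $V_0,V_1,V_2\in\mathcal C$ and $\hat V_1,\hat V_2$ are supported in $|k|\le1$, then*
$$|T_>(V_0,V_1,V_2)|\lesssim\|V_0\|_{-\sigma,-s}\|V_1\|_{\sigma,s}\|V_2\|_{\sigma,s}.$$

*Proof.* The three spatial frequencies sum to zero, so only $|k|\le2$ matters for $V_0$. Suppose first that $\|V_j\|_{L^2_{t,x}}=1$ and that $\hat V_j$ is supported in $\lambda_j/2<|k|\le\lambda_j$, with $\lambda_j\le2$ dyadic. Let $\lambda=\min\lambda_j$ and $\mu=\max\lambda_j$. We may assume that the two largest $\lambda_j$ are comparable to $\mu$.

*Step 1: no time ordering.* Put $A_j=A(V_j)$. Choose $a$ with $\lambda_a=\lambda$, and let $b,c$ be the other two indices in either order. Then
$$\tau([[A_a,A_b],A_c])=\iint\big(f(\xi)-f(\eta)\big)\,[A_a,A_b](\xi,\eta)\,A_c(\eta,\xi)\,d\xi\,d\eta.$$
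Since $\vartheta>1$, the integrals of $|f|^2$ over planes are uniformly bounded. So (6) gives
$$\iint|\xi-\eta|^{-1}|f(\xi)-f(\eta)|^2|A_c(\eta,\xi)|^2d\xi\,d\eta\lesssim\mu^{-2}.$$
By Lemma 7 and the Cauchy–Schwarz inequality,
$$|\tau([[A_a,A_b],A_c])|\lesssim\lambda\mu^{-1/2}\le\lambda^{1/2}.$$
The Jacobi identity gives the same bound for $\tau([[A_b,A_c],A_a])$. Thus $|T_1(V_0,V_1,V_2)|\lesssim\lambda^{1/2}$, whichever index carries the lowest frequency.

*Step 2: time ordering.* By Lemma 5 with $\kappa=\frac12$ and $h$ large, and since $\vartheta/3>\frac12$, each of
$$D^{-\vartheta/2}\mathcal V_jD^{\vartheta/6},\qquad D^{-\vartheta/6}\mathcal V_jD^{-\vartheta/6},\qquad D^{\vartheta/6}\mathcal V_jD^{-\vartheta/2}\tag{13}$$
is a $3$-factor of size $O(1)$ and gain $\delta>0$. As the frequencies are bounded, we may take $\phi_j(t)=\|V_j(t)\|_{L^2}^2$.

Use (4) with $F'=(\phi_0+\phi_1+\phi_2+\phi_*)/4$ to write $T_>=\sum_{\ell,\ell'}T_{\ell,\ell'}$, where $T_{\ell,\ell'}$ has the cutoff $\chi_\ell(t_0,t_1)\chi_{\ell'}(t_1,t_2)$. We bound these terms in two ways.

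First, let $(I_i,J_i)$ be the sibling pairs at level $\ell$, and let $\epsilon_i$ be independent random signs. Then
$$\chi_\ell(t,t')=\mathbb E\Big(\sum_i\epsilon_i1_{I_i}(t)\Big)\Big(\sum_i\epsilon_i1_{J_i}(t')\Big).$$
So $T_{\ell,\ell'}$ is an average of forms $T_1$ in which the potentials are multiplied by functions of time bounded by $1$. Step 1 gives $|T_{\ell,\ell'}|\lesssim\lambda^{1/2}$.

Second, expand the double commutator into four products. Under the trace, any two of three factors are cyclic neighbours. Each product therefore contributes
$$\pm\operatorname{Tr}\big(D^\vartheta\gamma_f\ \mathbf B\,E\,\mathbf B'E'\,\mathbf B''E''\big).$$
Here $\mathbf B,\mathbf B',\mathbf B''$ are operator matrices of the factors (13). Two of $E,E',E''$ are $E^\ell$ and $E^{\ell'}$, possibly transposed. The third is the identity for the trivial partition. Hölder's inequality gives $|T_{\ell,\ell'}|\lesssim2^{-\delta(\ell+\ell')}$.

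Fix $\theta\in(\sigma,\frac12)$. A weighted geometric mean of the two bounds is summable in $\ell,\ell'$ and yields $|T_>|\lesssim\lambda^\theta$.

*Step 3: summation.* Decompose general $V_j$ dyadically. Nonzero terms have $\lambda_0\lesssim\max(\lambda_1,\lambda_2)$, so $\lambda_0^\sigma(\lambda_1\lambda_2)^{-\sigma}\lesssim\lambda^{-\sigma}$. There are $O(\langle\log\lambda\rangle^2)$ triples with minimum $\lambda$. Since $\sum_{\lambda\le2}\lambda^{\theta-\sigma}\langle\log\lambda\rangle^2<\infty$, the proposition follows. ∎

## 6. The nonlinear part of the density

Assume the hypotheses of Theorem 1, and put $\varepsilon=\|Q_0\|_{\mathcal H^{s,\alpha}}$.

**Proposition 9.** *For real $V$ in a small ball of $Y$, independent of $Q_0$, the family $Q_V$ has density $-\mathcal KV+\mathcal N(V)$, where $\mathcal N(V)\in X$ is real and*
$$\|\mathcal N(0)\|_X\lesssim\varepsilon,\qquad\|\mathcal N(V)-\mathcal N(V')\|_X\lesssim(\varepsilon+\|V\|_Y+\|V'\|_Y)\|V-V'\|_Y.\tag{14}$$

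*Proof.* For real $V\in\mathcal C\cap Y$, the operator $\Omega(t)=U(-t)U_V(t)$ has the norm convergent Dyson expansion
$$\Omega=\sum_{l\ge0}\Omega_l,\qquad\Omega_l(t)=(-i)^l\int_{t>t_1>\dots>t_l}\mathcal V(t_1)\cdots\mathcal V(t_l).$$
We insert this into $U(-t)Q_V(t)U(t)=\Omega(\gamma_f+Q_0)\Omega^*-\gamma_f$.

*Step 1: two explicit terms.* The term containing $\gamma_f$ that is linear in $V$ is
$$Q^{(1)}(t)=U(t)[\Omega_1(t),\gamma_f]U(-t).$$
By (5), $\rho_{\Pi_nQ^{(1)}\Pi_n}=-\mathcal K_nV$, where $\mathcal K_n$ is obtained by restricting the integral defining $K$ to $|\eta|,|\eta+k|\le n$. These kernels are uniformly bounded and converge pointwise to $K$. Hence, for every $V\in X$, we have $\mathcal K_nV\to\mathcal KV$ in the $X$ norm on bounded time intervals.

If $d=3$, let $V^{\rm lo}=\Pi_1V$. The quadratic term containing $\gamma_f$ and two copies of $V^{\rm lo}$ is
$$Q^{(2)}(t)=-U(t)\int_{t>t_1>t_2}[\mathcal V^{\rm lo}(t_1),[\mathcal V^{\rm lo}(t_2),\gamma_f]]\ U(-t).$$
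For every $V\in X$, its momentum kernel has $L^1$ norm at most
$$4\|f\|_{L^1}\|\hat V^{\rm lo}\|_{L^1([0,t]\times\mathbb R^3)}^2\lesssim t\|V\|_X^2.$$
Thus $q_n(V):=\rho_{\Pi_nQ^{(2)}\Pi_n}$ converges pointwise to a function $q(V)$, boundedly on bounded time intervals. Both depend continuously on $V\in X$, uniformly on such intervals.

Call $W$ a test function if $\hat W\in C_c^\infty((0,\infty)\times\mathbb R^d)$. These functions are dense in the dual of $X$, whose norm is $\|\cdot\|_{-\sigma,-s}$ up to a constant. For $V\in\mathcal C$, Fubini's theorem gives
$$\iint Wq(V)=-T_>(W,V^{\rm lo},V^{\rm lo}).$$
By Proposition 8 and density, $q$ is a bounded quadratic map from $X$ to $X$. If $d\ne3$, put $q_n=q=0$.

*Step 2: reduction.* Define
$$\mathcal N_n(V)=\rho_{\Pi_nQ_V\Pi_n}+\mathcal K_nV-q_n(V).$$
For fixed $n$ and a test function $W$, the pairing $\iint W\mathcal N_n(V)$ is continuous in small $V\in Y$, by (2). It therefore suffices to prove two facts for potentials in $\mathcal C$:

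- the dual form of (14) holds for $\mathcal N_n$, uniformly in $n$;
- the pairings $\iint W\mathcal N_n(V)$ converge as $n\to\infty$.

Indeed, density and the uniform Lipschitz bound then show that $\mathcal N_n(V)$ converges weakly in $X$ for every small real $V\in Y$. We take $\mathcal N=q+\lim\mathcal N_n$.

Put $\mathcal W_n=\Pi_n\mathcal W\Pi_n$. Its trace norm is integrable in time, and
$$\iint W\rho_{\Pi_nQ_V\Pi_n}=\sum_{j,l\ge0}\operatorname{Tr}(Q_0Z_{j,l})+\sum_{j+l\ge1}\operatorname{Tr}(\gamma_fZ_{j,l}),\qquad Z_{j,l}=\int\Omega_j^*\mathcal W_n\Omega_l\,dt.\tag{15}$$
Each $Z_{j,l}$ is an integral of the type in Lemma 4.

We will bound every term not removed in Step 1 by
$$C^{j+l+1}\|W\|_{-\sigma,-s}\|V\|_Y^{j+l},$$
with an extra factor $\varepsilon$ for the terms containing $Q_0$. The bounds are multilinear: they allow a different potential in each position. Summing the series and telescoping differences then gives (14). Convergence in $n$ follows from the last assertion of Lemma 4.

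*Step 3: terms containing $Q_0$.* The operator $D^{-s}Z_{j,l}D^{-s}$ is a time-ordered product of $j$ factors $D^{-s}\mathcal VD^s$, one factor $D^{-s}\mathcal W_nD^{-s}$, and $l$ factors $D^s\mathcal VD^{-s}$. By (F1), (F2) and Lemma 4, it has the required bound in $\mathfrak S^{\alpha'}$. Pair it with $D^sQ_0D^s\in\mathfrak S^\alpha$.

*Step 4: terms containing $\gamma_f$, for $d=2$.* Since $\Omega$ is unitary, $\Omega\gamma_f\Omega^*-\gamma_f=[\Omega,\gamma_f]\Omega^*$. So the second sum in (15) equals
$$\sum_{j\ge0,\ l\ge1}\operatorname{Tr}\int\Omega_j^*\mathcal W_n[\Omega_l,\gamma_f]\,dt.$$
The term $(j,l)=(0,1)$ was removed in Step 1. By the Leibniz rule for commutators, each other term is a sum of $l$ time-ordered products. Each product contains one $2$-factor $[\mathcal V,\gamma_f]$, by Proposition 6. Its other factors are $4$-factors with positive gain, and there are at least two of them. Since $\frac12+\frac14+\frac14=1$, Lemma 4 gives the required trace norm bound.

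*Step 5: terms containing $\gamma_f$, for $d\ge3$.* By (9), we may decrease $\vartheta$ so that
$$\vartheta=3s+\tfrac12-\sigma+2\epsilon,\qquad0<\epsilon<\tfrac14.$$
Since $D^\vartheta\gamma_f$ is bounded, it suffices to bound $\|D^{-c}Z_{j,l}D^{-c'}\|_{\mathfrak S^1}$ for some $c,c'\ge0$ with $c+c'=\vartheta$. By taking adjoints we may assume $l\ge j$.

Suppose that $j+l\ge3$. Take $c=s$ and factor as in Step 3, except that the last factor is now $D^s\mathcal VD^{s-\vartheta}$. By (F3), this is a $p(s-\sigma)$-factor. Lemma 4 applies because
$$\frac1{\alpha'}+\Big(\frac1\alpha-\frac1d\Big)+\frac{j+l-1}{2d}\ge1.$$

Suppose that $j+l=2$. We assign to the two potentials the exponents $\{\kappa_1,\kappa_2\}=\{\frac12,s-\sigma\}$. They satisfy
$$\frac1{\alpha'}+\frac1{p(\kappa_1)}+\frac1{p(\kappa_2)}=1,\qquad2s+\kappa_1+\kappa_2+2\epsilon=\vartheta.$$
If $d\ge4$, then $\frac12\le s-\sigma$, and we take $\kappa_1=\frac12$. If $d=3$, split each potential at frequency $1$. The part with two low frequency potentials was removed in Step 1. In each other part, assign the exponent $\frac12$ to a high frequency potential. In all cases $\kappa_1\le\frac12$, and the sizes in (F3) are controlled by the $X$ norm.

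For $(j,l)=(1,1)$, use the factors
$$(D^{-s-\kappa_1-\epsilon}\mathcal V_1D^s)\,(D^{-s}\mathcal W_nD^{-s})\,(D^s\mathcal V_2D^{-s-\kappa_2-\epsilon}).$$
For $(j,l)=(0,2)$, put $c_0=s-\frac14$ and $c_i=c_{i-1}+\kappa_i+\epsilon$, and use
$$(D^{-s-1/4}\mathcal W_nD^{-c_0})\,(D^{c_0}\mathcal V_1D^{-c_1})\,(D^{c_1}\mathcal V_2D^{-c_2}).$$
Here $0\le c_0<c_1<s+\frac12$, so (F1) and (F3) apply. In both cases the outer weights add up to $\vartheta$. Lemma 4 completes the proof. ∎

## 7. Proofs of Theorem 1 and Corollary 3

**Existence.** For small real $g\in X$, put $\Psi(g)=\mathcal N(w*\mathcal Rg)$. By Propositions 6 and 9, there is $r>0$ such that, for small $\varepsilon$, the map $\Psi$ is $\frac12$-Lipschitz on $\{\|g\|_X\le r\}$ and $\|\Psi(0)\|_X\le C\varepsilon\le r/4$. Hence it has a fixed point $g$ with $\|g\|_X\le2C\varepsilon\le r/2$.

Let $\rho=\mathcal Rg$ and $V=w*\rho$. Then $Q_V$ has density $-\mathcal KV+g=\rho$, so it solves (1). Moreover $\|\rho\|_X+\|V\|_Y\lesssim\varepsilon$.

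**Uniqueness.** Let $\rho'$ be the density of another solution on $[0,T]$, with $1_{[0,T]}\rho'\in X$. For $t\le T$ put
$$g'_t=1_{[0,t]}\big(\rho'+\mathcal K(w*\rho')\big)\in X,\qquad g_t=1_{[0,t]}g.$$
Then $\mathcal Rg'_t=\rho'$ on $[0,t]$. The restriction of $Q_V$ to $[0,t]$ depends only on the restriction of $V$. So whenever $\|g'_t\|_X\le r$, Proposition 9 gives $g'_t=1_{[0,t]}\Psi(g'_t)$.

The same equation holds for $g_t$. The Lipschitz bound then gives $g'_t=g_t$, and hence $\|g'_t\|_X\le r/2$. Since $\|g'_t\|_X$ is continuous in $t$ and vanishes at $0$, we obtain $g'_T=g_T$. Thus $\rho'=\rho$ on $[0,T]$.

**Continuity and scattering.** For small real $V\in\mathcal C\cap Y$, let $\Omega=\Omega(\infty)$ and $\Theta(V)=\Omega(\gamma_f+Q_0)\Omega^*-\gamma_f$. With $O=D^s\Omega D^{-s}$,
$$D^s\Theta(V)D^s=O\,(D^sQ_0D^s)\,O^*+\big(D^s[\Omega,\gamma_f]D^s\big)O^*.$$
Lemma 4, (F2) and Proposition 6(4) give the multilinear bounds
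$$\|D^s\Omega_lD^{-s}\|\le(C\|V\|_Y)^l,\qquad\|D^s[\Omega_l,\gamma_f]D^s\|_{\mathfrak S^\beta}\le l\,(C\|V\|_Y)^l.$$
Since $\alpha\le\beta$, the map $\Theta$ extends to a Lipschitz map from a small real ball of $Y$ into $\mathcal H^{s,\beta}$, with $\Theta(0)=Q_0$. By (2) and density,
$$U(-t)Q_V(t)U(t)=\Theta(1_{[0,t]}V).$$
By Proposition 6(2), the right side is continuous on $[0,\infty]$ and has norm $O(\varepsilon)$. This proves Theorem 1. ∎

**Proof of Corollary 3.** By (10) and $\operatorname{Re}\Phi_R\ge0$, we have $\operatorname{Re}m\le1/(4\pi)$ in the upper half-plane. Hence
$$\operatorname{Re}(1+\mathsf wm)\ge1-\frac c{4\pi}>0.$$
So (L) holds, and Theorem 1(C) applies. The analogous use of the attractive sign for $d=3$ is due to Hadama [H2]. ∎

## 8. Proof of Theorem 2

We use a superposition of coherent states, as in the counterexamples of [FLLS]. Fix a Schwartz function $\varphi$ with $\|\varphi\|_{L^2}=1$ and Fourier support in the unit ball. Put $\varphi_{y,\xi}(x)=e^{i\xi\cdot x}\varphi(x-y)$. Let
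$$\mathcal E=\big\{(y,\xi):\ |\xi|\ge4,\ \ |y+2t\xi|\le1\text{ for some }t\in[|\xi|^{-1/2},1]\big\},$$
and, for $c>0$, define
$$a(y,\xi)=\frac{1_{\mathcal E}(y,\xi)}{|\xi|^d\log|\xi|},\qquad Q_0=c\iint a(y,\xi)\,|\varphi_{y,\xi}\rangle\langle\varphi_{y,\xi}|\,dy\,d\xi.$$

*Size of the data.* The map
$$b\mapsto\iint b(y,\xi)\langle\xi\rangle^{-2s}|D^s\varphi_{y,\xi}\rangle\langle D^s\varphi_{y,\xi}|\,dy\,d\xi$$
is bounded from $L^1$ to $\mathfrak S^1$. It is also bounded from $L^\infty$ to the bounded operators, because it preserves positivity and sends $b=1$ to a bounded Fourier multiplier. For fixed $\xi$, the section of $\mathcal E$ has measure $O(|\xi|)$. By interpolation,
$$\|Q_0\|_{\mathcal H^{s,\alpha}}^\alpha\lesssim c^\alpha\iint\big(|\xi|^{d-2}a\big)^\alpha\lesssim c^\alpha\int_4^\infty\frac{r^{d-2\alpha}}{(\log r)^\alpha}\,dr.$$
The integral is finite for $\alpha\ge(d+1)/2$, so the norm tends to $0$ with $c$.

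On $\mathcal E$ we have $\max(4,|y|/3)\le|\xi|\le|y|^2$. Therefore $\sup_y\int a(y,\xi)\,d\xi<\infty$, and $\rho_{Q_0}$ is bounded.

*Loss of the density.* Let $B$ be the unit ball. Since $\varphi$ is analytic and nonzero,
$$c_0:=\min_{|z|\le1}\|1_B\,\varphi(\cdot-z)\|_{L^2}>0.$$
Galilean invariance gives $|U(t)\varphi_{y,\xi}|(x)=|U(t)\varphi|(x-y-2t\xi)$. Also, (2) applied on $[0,t]$ shows that $\|U_V(t)-U(t)\|\to0$ as $t\to0$. Hence there is $t_0\in(0,\min(1,T))$ such that
$$\|1_BU_V(t)\varphi_{y,\xi}\|_{L^2}\ge c_0/2\qquad\text{whenever }0<t<t_0\text{ and }|y+2t\xi|\le1.$$
Put $\gamma(t)=\gamma_f+Q_V(t)$. Since $f\ge0$, we have $\gamma(t)\ge U_V(t)Q_0U_V(t)^*$. For every $0<t<t_0$, it follows that
$$\operatorname{Tr}\big(1_B\gamma(t)1_B\big)\gtrsim c\int_{|\xi|\ge\max(4,t^{-2})}\frac{d\xi}{|\xi|^d\log|\xi|}=\infty.$$
By Fatou's lemma, the integral of the nonnegative function $\rho_{\Pi_n\gamma\Pi_n}$ over $[t_0/3,t_0/2]\times B$ tends to infinity. The functions $\rho_{\Pi_n\gamma_f\Pi_n}$ are uniformly bounded. Thus $\rho_{\Pi_nQ_V\Pi_n}$ has no distributional limit. ∎
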